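# Lightest $Z_N$ flux tubes and Casimir scaling beyond the BPS limit in deformed $\mathcal N=2^*$ super Yang-Mills theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical tension of the lightest flux tube in each topological sector of $\mathcal N=2^*$ super Yang-Mills theory with a small $\mathcal N=1$ or $\mathcal N=0$ deformation, for any simple gauge group. The minimization is over all non-Abelian configurations, with no ansatz. We obtain the first correction to the BPS tension in closed form and show that it preserves Casimir scaling. Only two flux vectors in each sector give the lowest tension, and all others are separated from them by a gap. For the axially symmetric strings we also derive upper and lower bounds valid for all masses and all ranks. In the $SU(N)$ $\mathcal N=1^*$ theory with three equal masses, the tension of these strings lies between $1-1/(4N)$ and $1-1/(8N)$ times the BPS value. This proves the large $N$ Casimir law which had been inferred for them from numerical solutions and probe branes.

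## 1 Introduction

Magnetic flux tubes in a weakly coupled Higgs phase are expected to be dual to the strings which confine quarks. The way their tension depends on the center charge is therefore of direct interest for confinement. Mass deformations of $\mathcal N=4$ super Yang-Mills (SYM) theory are a convenient setting for this question, because they have a classical vacuum in which the gauge group $G$ is broken to its center $C_G$.

Kneipp [1] associated a string ansatz in this vacuum with each coweight $\omega$ of $G$. With one scalar held at its vacuum value, he obtained a BPS tension proportional to $|\delta\cdot\omega|$, where $\delta$ is half the sum of the positive coroots. For the fundamental weights of $SU(N)$ this gives the Casimir law $k(N-k)$, and other groups were treated in [2]. However, this formula does not give the lowest tension in a sector. It varies with $\omega$ inside the sector, and it can even vanish. Which strings are stable was left open in [1]. Moreover, the BPS configurations do not solve the field equations at finite deformation.

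It is known that the true solutions are lighter than the BPS configurations [3, 4], and the first correction was computed numerically in a $U(1)$ model in [5]. The strings of the $\mathcal N=1^*$ theory were solved numerically for $SU(2)$ by Markov, Marshakov and Yung [6], and for $SU(N)$ with $N\le6$ and equal masses by Auzzi and Kumar [7]. The latter found that the tensions approach the BPS values as $N$ grows, in agreement with their D3-brane computation. They left this without a field theory explanation, and they stated as a belief that their strings are the lightest of each sector. In a different model, with $N^2-1$ adjoint scalars, Junior, Oxman and Simões [8] compared the BPS solutions associated with highest weights and showed that the antisymmetric one is the lightest. All these field theory results are obtained within an ansatz.

In the present work we remove the ansatz at small deformation, and we control the ansatz at arbitrary deformation. Let $e$ be the gauge coupling, $\mu$ the hypermultiplet mass, and $\mu_3$ and $m$ the $\mathcal N=1$ and $\mathcal N=0$ parameters of [1]. Define

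$$M=\sqrt{e^2m^2+4\mu_3^2},\qquad \varepsilon^2=\frac M\mu,\qquad \xi=\frac{\mu M}{e^2}.\tag{1}$$

Let $z\ne1$ be an element of $C_G$, $\lambda$ its minimal coweight, and $T_z$ the infimum of the tension over all configurations in the sector $z$. We prove that, for fixed $G$ and $\varepsilon\to0$,

$$T_z=\pi\xi\left[\delta\cdot\lambda-\frac{\varepsilon^2}{16}\lambda^2+o(\varepsilon^2)\right].\tag{2}$$

Let $T^{\rm ax}_\omega$ be the infimum over the axially symmetric ansatz with coweight $\omega$, with all profile functions free. We prove that, for every $G$ and every $\varepsilon>0$,

$$\pi\xi\left[\delta\cdot\lambda-\frac{\varepsilon^2}{16}\lambda^2\right]\le T^{\rm ax}_\lambda\le\pi\xi\left[\delta\cdot\lambda-\frac{\varepsilon^2}{16+8\varepsilon^2}\lambda^2\right].\tag{3}$$

In section 2 we write both deformations in a common form. In section 3 we derive Eq. (3). In section 4 we construct Bogomol'nyi bounds adapted to winding numbers of mixed sign, and in section 5 we extend them to non-Abelian fields. In section 6 we identify the lightest strings and obtain Eq. (2). In section 7 we deduce the Casimir law.

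## 2 The theory and its Higgs phase

Let $G$ be compact, simple and simply connected. For static fields in the transverse plane the tension is

$$T=\frac12\int d^2x\left(|B|^2+\sum_{s=1}^3|D\phi_s|^2+|d|^2+\sum_{s=1}^3|f_s|^2\right),\tag{4}$$

where $B=-G_{12}$, $|\phi|^2={\rm Tr}\,\phi^\dagger\phi$, and

$$d=\frac e2\Big(\sum_s[\phi_s^\dagger,\phi_s]-m\,{\rm Re}\,\phi_3\Big),$$

$$f_1=e[\phi_3,\phi_1]-\mu\phi_1,\qquad f_2=e[\phi_3,\phi_2]+\mu\phi_2,\qquad f_3=e[\phi_1,\phi_2]-\mu_3\phi_3 .$$

We take $\mu>0$, and $m,\mu_3$ real and not both zero. In [1] the $f_s$ are printed with an extra factor $1/2$. We omit it, since Eq. (4) is the normalization which gives the $SO(6)$ invariant $\mathcal N=4$ potential when the masses vanish.

Let us put $\phi_3=(\mu/e)(X+iY)$, with $X,Y$ Hermitian, and $(\phi_2^\dagger,\phi_1)=\sqrt\xi\,Q$. We measure lengths in units of $1/(e\sqrt\xi)$ and write $D=\partial+i[A,\cdot\,]$. To a doublet $Q=(q,p)$ we associate the triplet $\mathbf S(Q)$ given by

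$$S_1+iS_2=2[p,q^\dagger],\qquad S_3=[q,q^\dagger]-[p,p^\dagger].$$

The terms ${\rm Tr}([X,Y]S_3)$ cancel between $|d|^2$ and $|f_1|^2+|f_2|^2$, and ${\rm Tr}(X[X,Y])=0$. Therefore $T=\xi\mathcal E$, with

$$\mathcal E=\frac12\int d^2x\left(|B|^2+|DQ|^2+\frac14|\mathbf P|^2+\frac{\mathcal H}{\varepsilon^2}\right),\qquad \mathbf P=\mathbf S(Q)-X\mathbf n-Y\mathbf n',\tag{5}$$

$$\mathcal H=|DX|^2+|DY|^2+\big|[X,Q]-Q\big|^2+\big|[Y,Q]\big|^2+\varepsilon^{-2}\big|[X,Y]\big|^2.\tag{6}$$

Here $\mathbf n=(2\mu_3,0,em)/M$ and $\mathbf n'=(0,2\mu_3/M,0)$. A constant $SU(2)$ rotation of the doublet rotates $\mathbf S$, so from now on we take $\mathbf n=(0,0,1)$, with $\mathbf n'\perp\mathbf n$ and $|\mathbf n'|\le1$.

We identify Cartan elements with vectors. Let $\alpha_i$ be the simple roots, and let $E_i$ be their step operators, normalized by $[E_i,E_j^\dagger]=\delta_{ij}\alpha_i$. Write $\delta=\sum c_i\alpha_i$, so that $c_i>0$ and $\delta\cdot\alpha_i=1$. The Higgs vacuum of [1] is

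$$X=\delta,\qquad q=\sum_i\sqrt{c_i}\,E_i,\qquad Y=p=0.\tag{7}$$

Its gauge orbit is $G/C_G$. The sector $z$ consists of all smooth configurations of finite tension whose scalars approach this orbit uniformly at infinity, with homotopy class $z\in\Pi_1(G/C_G)=C_G$.

Each $z$ is a coset of the coroot lattice in the coweight lattice. We use the following standard facts [9]. A nontrivial coset contains a unique *minimal* coweight $\lambda$, for which $\alpha\cdot\lambda\in\{0,1\}$ for all positive roots. It is a fundamental coweight and a shortest vector of the coset. Every other dominant coweight of the coset exceeds it by a nonzero sum of simple coroots. Hence every $\omega$ in the coset satisfies

$$\frac12\sum_{\alpha>0}|\alpha^\vee\cdot\omega|\ \ge\ \delta\cdot\lambda\equiv\tau,\tag{8}$$

because the left side is Weyl invariant. We call $\lambda^*$ the minimal coweight of $z^{-1}$. It has the same length and the same $\tau$.

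Since $\alpha_i\cdot\alpha_j\le0$ for $i\neq j$ and $\delta\cdot\alpha_i=1$, any numbers or three-vectors $v_i$ obey the ground state identity

$$\Big|\sum_ic_iv_i\alpha_i\Big|^2=\sum_ic_i|v_i|^2+\sum_{i<j}|\alpha_i\cdot\alpha_j|\,c_ic_j|v_i-v_j|^2.\tag{9}$$

Finally, the usual completion of squares [10, 1] gives

$$|B|^2+|DQ|^2+\tfrac14|\mathbf P|^2\ \ge\ {\rm Tr}(XB)+{\rm curl}\,j,\qquad j={\rm Im\,Tr}(q^\dagger Dq-p^\dagger Dp).\tag{10}$$

This is the sum of $|DQ|^2\ge{\rm Tr}(BS_3)+{\rm curl}\,j$ and $|B|^2+\frac14|P_3|^2\ge-{\rm Tr}(BP_3)$. Its right side is not topological, because $X$ is dynamical.

## 3 Axially symmetric strings for arbitrary masses

Let $n_i=\alpha_i\cdot\omega$. In polar coordinates the ansatz of [1], which contains the axial strings of [6, 7], is

$$X=\delta+a(\rho),\quad Y=Y(\rho),\quad Q=\sum_ie^{in_i\varphi}Q_i(\rho)E_i,\quad A=(g(\rho)-\omega)\nabla\varphi.\tag{11}$$

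The functions $a,Y,g$ take values in the Cartan subalgebra, $g(0)=\omega$, $g(\infty)=0$, and $B=-g'/\rho$. For Cartan valued functions let us define

$$\langle a,\tilde a\rangle=\int d^2x\Big(\nabla a\cdot\nabla\tilde a+\sum_i|Q_i|^2(\alpha_i\cdot a)(\alpha_i\cdot\tilde a)\Big),$$

so that $\int\mathcal H\ge\langle a,a\rangle$.

For a lower bound we may first minimize over $g$ with the scalars fixed. The function $g$ enters $\mathcal E$ only through the positive quadratic functional $\pi\int\big(g'^2+\sum|Q_i|^2(\alpha_i\cdot g)^2\big)d\rho/\rho$. Its minimizer satisfies Ampère's law,

$$g''-\frac{g'}\rho=\sum_i|Q_i|^2(\alpha_i\cdot g)\alpha_i .$$

It decays exponentially, because $|Q_i|^2\to c_i$. Also $g'/\rho$ is bounded at the origin, because $Q_i=O(\rho)$ whenever $n_i\neq0$. Ampère's law can be rewritten as

$$-\nabla^2g+\sum_i|Q_i|^2(\alpha_i\cdot g)\alpha_i=2B.\tag{12}$$

The operator on the left is the one which defines $\langle\ ,\ \rangle$. Therefore

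$$\langle a,g\rangle=2\int d^2x\,a\cdot B,\qquad \langle g,g\rangle=-4\pi\int_0^\infty g\cdot g'\,d\rho=2\pi\omega^2.\tag{13}$$

The norm of $g$ is thus independent of the scalar profiles. Integrating Eq. (10), we obtain

$$\mathcal E\ge\pi\,\delta\cdot\omega+\frac14\langle a,g\rangle+\frac{\langle a,a\rangle}{2\varepsilon^2}\ge\pi\,\delta\cdot\omega-\frac{\pi\varepsilon^2}{16}\omega^2.\tag{14}$$

For $\omega=\lambda$ this is the lower bound in Eq. (3).

For the upper bound we start from the BPS configuration with $\omega=\lambda$. It has $X=\delta$, $Y=p=0$, $q=\sum q_iE_i$ and

$$(D_1+iD_2)q=0,\qquad B=\frac u2,\qquad u\equiv\delta-\sum_i|q_i|^2\alpha_i.\tag{15}$$

Its energy is $\pi\tau$, and it obeys Eq. (12). With $|q_i|^2=c_ie^{w_i}$, these equations become

$$\nabla^2w_i=R_i(w)+4\pi n_i\delta^{(2)}(x),\qquad R_i(w)=\sum_j(\alpha_i\cdot\alpha_j)c_j(e^{w_j}-1).\tag{16}$$

Systems of this kind are studied in [11]. We need a solution which can be compared with the ordinary unit vortex [12]. The profiles of that vortex satisfy $\rho f'=\gamma f$ and $\gamma'=-\rho(1-f^2)/2$, with $0\le f<1$, $0<\gamma\le\gamma(0)=1$, and $1-f$ and $\gamma$ decay exponentially.

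For $\Lambda\ge\max\alpha_i^2c_i$, the map

$$w_i\mapsto(\Lambda-\nabla^2)^{-1}\big(\Lambda w_i-R_i(w)-4\pi n_i\delta^{(2)}\big)$$

preserves order on nonpositive functions. It lowers $w_i=0$. It raises $w_i=\ln f^2$, since there $R_i=f^2-1$ and $n_i\le1$. Its iterates from zero therefore decrease to a radial solution of Eq. (16) with $c_if^2\le|q_i|^2\le c_i$.

Let us estimate $\int g^2$ for this solution. The function $Z=2f'-(1-f^2)$ satisfies

$$Z'=fZ-2(1-\gamma)f'/\rho\le fZ$$

and vanishes at infinity, so it is never negative. Thus $f/\rho\ge f'\ge(1-f^2)/2$, and an integration by parts gives

$$0\le\int d^2x\,\Big|g'+\frac f2g\Big|^2\le\int d^2x\left[g'^2+\Big(\frac34f^2-\frac12\Big)g^2\right].$$

For $g=\sum g_i\alpha_i$, Eq. (9) gives $\sum g_i^2/c_i\le g^2$. The Cauchy-Schwarz inequality applied to $g^2=\sum g_i(\alpha_i\cdot g)$ then gives $g^2\le\sum c_i(\alpha_i\cdot g)^2$. Hence

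$$\int d^2x\,g^2\le2\int d^2x\,(g'^2+f^2g^2)\le2\langle g,g\rangle=4\pi\lambda^2.\tag{17}$$

Now keep $A$ and $Q$ fixed and take $X=\delta-tg$. By Eqs. (13) and (17),

$$\mathcal E=\pi\tau-\frac t4\int u\cdot g+\frac{t^2}8\int g^2+\frac{t^2}{2\varepsilon^2}\langle g,g\rangle\le\pi\tau-\pi\lambda^2\left[\frac t2-t^2\Big(\frac12+\frac1{\varepsilon^2}\Big)\right].$$

The choice $t=\varepsilon^2/(4+2\varepsilon^2)$ completes the proof of Eq. (3). Since $T_z\le T^{\rm ax}_\lambda$, it also gives the upper bound in Eq. (2).

## 4 Bogomol'nyi bounds for an arbitrary coweight

Let us now drop axial symmetry, but keep for the moment only a Cartan gauge field and the scalars $q_i$. We denote the magnetic field by $b$ and the covariant derivative by $\mathcal D$. The energy density is

$$\mathsf e_0=\frac12\Big(b^2+\sum_i|\mathcal Dq_i|^2+\frac14u^2\Big),\qquad u=\sum_iu_i\alpha_i,\quad u_i=c_i-|q_i|^2.\tag{18}$$

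When the winding numbers $n_i$ have both signs they cancel in $\delta\cdot\omega=\sum c_in_i$, and the usual bound is too weak. We shall improve it by letting the signs in the completion of squares depend on the fields.

Call $F(u)=\sum F_i(u_i)\alpha_i$ *admissible* if each $F_i$ is continuous and piecewise linear, with $F_i(0)=0$ and $|F_i'|\le1$, and if

$$|F(u)|\le|u|\quad\text{whenever all }u_i\le c_i.$$

Put $\sigma=F(\delta)=\sum\sigma_i\alpha_i$ and $\mathcal D\theta_i={\rm Im}(\bar q_i\mathcal Dq_i)/|q_i|^2$. Away from the zeros of $q_i$ we have ${\rm curl}\,\mathcal D\theta_i=-\alpha_i\cdot b$, so

$$\begin{aligned}J_F&\equiv F(u)\cdot b+2\sum_iF_i'(u_i)\,{\rm Im}\big(\overline{\mathcal D_1q_i}\,\mathcal D_2q_i\big)\\&=\sigma\cdot b+{\rm curl}\sum_i\big(\sigma_i-F_i(u_i)\big)\mathcal D\theta_i.\end{aligned}\tag{19}$$

The zeros give no singular term, since $\sigma_i-F_i$ is proportional to $|q_i|^2$ near them. The first line shows that $J_F\le2\mathsf e_0$. The second shows that, for a bounded region $\Omega$ on whose boundary the $q_i$ have winding numbers $n_i=\alpha_i\cdot\omega$,

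$$\int_\Omega J_F=2\pi\,\sigma\cdot\omega-\oint_{\partial\Omega}\sum_iF_i(u_i)\,\mathcal D\theta_i.\tag{20}$$

Each admissible map therefore gives the lower bound $\pi\sigma\cdot\omega$ for the energy. We shall show that, for every $\omega$ in the coset of $\lambda$, there is an admissible $F$ such that

$$\sigma\cdot\omega>\tau,\qquad\text{or else}\qquad\sigma\cdot\omega=\tau\ \text{ and }\ F(u)=\pm u\text{ near }u=0.\tag{21}$$

Our construction uses truncations of the kind familiar from Dirichlet forms [13]. Delete one node of the Dynkin diagram and call the rest $I$. Let $\delta_I$ be half the sum of the positive coroots of $I$, and put $\zeta=\delta-\delta_I=\sum\zeta_i\alpha_i$. This vector is a positive multiple of the fundamental coweight of the deleted node, so all $\zeta_i>0$. Given a map $F^I$ admissible for $I$, with $F_i^I=0$ at the deleted node, define

$$F_i(u_i)=\pm\min(u_i,\zeta_i)+F^I_i(v_i),\qquad v_i=\max(u_i-\zeta_i,0),\tag{22}$$

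with the same sign for all $i$.

To check that $F$ is admissible, put $v=\sum v_i\alpha_i$ and $\ell=u-v$. The vector $v$ lies in the domain of $F^I$. If $v_i>0$, then $i\in I$, $\ell_i=\zeta_i$ and $\ell_j\le\zeta_j$ for all $j$. Thus $\alpha_i\cdot\ell\ge\alpha_i\cdot\zeta=0$. Since $|F_i^I(v_i)|\le v_i$,

$$|F(u)|^2=\ell^2\pm2\sum_iF_i^I(v_i)\,\alpha_i\cdot\ell+|F^I(v)|^2\le\ell^2+2v\cdot\ell+v^2=u^2 .$$

Moreover $F(u)=\pm u$ near zero, and $\sigma=\pm\zeta+\sigma^I$.

Let $\omega'$ be the shift of $\omega$ by coroots of $I$ whose projection on each simple factor of $I$ is minimal or zero. Suppose Eq. (21) holds for these factors, and use the zero map on a factor whose coset is trivial. With the appropriate sign in Eq. (22), we obtain

$$\sigma\cdot\omega\ge|\zeta\cdot\omega'|+\delta_I\cdot\omega'.\tag{23}$$

#### i) Classical groups

Suppose $\alpha\cdot\omega'$ does not take both signs as $\alpha$ runs over the positive roots outside $I$. Then the right side of Eq. (23) equals $\frac12\sum_{\alpha>0}|\alpha^\vee\cdot\omega'|$, which is at least $\tau$ by Eq. (8). In the usual orthonormal coordinates, the following choices have this property.

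| Algebra and coset | $I$ | Positive roots outside $I$ | Form of $\omega'$ |
|---|---|---|---|
| $A_n$ | $A_{n-1}$ | $e_a-e_{n+1}$ | $\omega'_a-\omega'_{n+1}\in\{l,l+1\}$ |
| $B_n$; $D_n$, vector | $A_{n-1}$ | $e_a+e_b$, and $e_a$ for $B_n$ | $\omega'_a\in\{l,l+1\}$ |
| $C_n$; $D_n$, spinor | $C_{n-1}$; $D_{n-1}$ | $e_1\pm e_b$, and $2e_1$ for $C_n$ | $\omega'_1\in\mathbb Z+\frac12$, $\omega'_b=\pm\frac12$ |

Here $l$ is an integer. Equation (21) follows by induction on the rank.

#### ii) The groups $E_6$ and $E_7$

These are the only other groups with nontrivial center. Take $\alpha_i^2=2$, call $\lambda_i$ the fundamental weights, and write $\omega=\sum y_i\alpha_i$.

Suppose first that $y_i\ge\lambda_i\cdot\lambda$ for some $i$, and delete that node. Write $\omega'-\lambda=\beta_+-\beta_-$, where $\beta_\pm$ are sums of simple roots with disjoint supports. Then $\beta_-$ is supported in $I$, so

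$$0\le\beta_-\cdot\omega'\le\beta_-\cdot\lambda-\beta_-^2 .$$

Since $\lambda$ is a shortest vector of its coset, we also have $2\beta_-\cdot\lambda\le\beta_-^2$. Thus $\beta_-=0$, and Eq. (23) gives $\sigma\cdot\omega\ge\delta\cdot\omega'\ge\tau$. The factors of $I$ are classical except for $E_6\subset E_7$. In that case $F^I=0$ suffices, because $\zeta\cdot\omega\ge\zeta\cdot\lambda=\tau$.

The same argument applies to $-\omega$. It remains to consider the weights with

$$-\lambda_i\cdot\lambda^*+1\le y_i\le\lambda_i\cdot\lambda-1\qquad\text{for all }i.\tag{24}$$

For these we use a linear map, $F_i=v_iu_i$ with constants $v_i=\sigma_i/c_i$ and $|v_i|<1$. Put $\tilde u_i=u_i\sqrt{1-v_i^2}$. Summing over the links of the diagram,

$$u^2-|F(u)|^2=\tilde u^2-2\sum_{\langle ij\rangle}(\Gamma_{ij}-1)\tilde u_i\tilde u_j,\qquad\Gamma_{ij}=\frac{1-v_iv_j}{\sqrt{(1-v_i^2)(1-v_j^2)}}\ge1.$$

We have $2(\Gamma_{ij}-1)\le\Gamma_{ij}^2-1$ and $|\tilde u_i|\le|\lambda_i||\tilde u|$. Hence $F$ is admissible if

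$$\sum_{\langle ij\rangle}\frac{c_ic_j(v_i-v_j)^2}{k_ik_j}\le1,\qquad k_i=\frac{c_i(1-v_i^2)}{|\lambda_i|}.\tag{25}$$

By Eq. (9), the numerators add up to at most $\sigma^2$. Choose $\sigma=\tau\omega/\omega^2$. Then $\sigma\cdot\omega=\tau$, $\sigma^2=\tau^2/\omega^2$ and $|v_i|\le\tau|y_i|/(\lambda^2c_i)$. In the labelling of [9], with links $13,34,24,45,56,67$, the data are as follows.

| | $E_6$ | $E_7$ |
|---|---|---|
| $\tau,\ \lambda^2$ | $8,\ \frac43$ | $\frac{27}2,\ \frac32$ |
| $c_i$ | $8,11,15,21,15,8$ | $17,\frac{49}2,33,48,\frac{75}2,26,\frac{27}2$ |
| $\lambda_i^2$ | $\frac43,2,\frac{10}3,6,\frac{10}3,\frac43$ | $2,\frac72,6,12,\frac{15}2,4,\frac32$ |
| $\lambda_i\cdot\lambda$ | $\frac43,1,\frac53,2,\frac43,\frac23$ | $1,\frac32,2,3,\frac52,2,\frac32$ |
| $\lambda_i\cdot\lambda^*$ | $\frac23,1,\frac43,2,\frac53,\frac43$ | same as $\lambda_i\cdot\lambda$ |
| upper bound on $\lvert y_i\rvert$ | $\frac13,0,\frac23,1,\frac23,\frac13$ | $0,\frac12,1,2,\frac32,1,\frac12$ |
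| lower bound on $k_i$ | $6.49,\,7.7,\,7.6,\,7.8,\,7.6,\,6.49$ | $12,\,12.6,\,12.4,\,11.9,\,11.9,\,11.44,\,9.79$ |

For $E_6$, every link has $k_ik_j>49$, while $\sigma^2\le48$. The other nontrivial coset follows from $\omega\to-\omega$.

For $E_7$, we have $k_6k_7>111$, and $k_ik_j>136$ on the other links. If $\omega^2\ge7/2$, then $\sigma^2<53$. Otherwise $\omega^2=3/2$ and $\sigma^2=121.5$. In that case $|\alpha_7\cdot\omega|=|2y_7-y_6|\le1$ forces $y_6y_7\ge0$, so that $c_6c_7(v_6-v_7)^2\le39$. The sum in Eq. (25) is then at most $39/111+82.5/136<1$.

In every case Eq. (25) holds strictly. We can therefore enlarge $\sigma$ slightly and obtain $\sigma\cdot\omega>\tau$. This completes the proof of Eq. (21).

## 5 General non-Abelian configurations

Let us consider any configuration in the sector $z$ with $\mathcal E\le\pi\tau+1$. We write $\|\cdot\|$ for the $L^2$ norm and $C$ for constants which depend only on $G$. We take $\varepsilon$ small and define

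$$\eta^2=\int d^2x\,\mathcal H\le C\varepsilon^2.$$

Small $\eta$ does not prevent $X$ from restoring a non-Abelian symmetry in small regions, so we cannot simply diagonalize it. We shall instead find a gauge in which $X$ is close to $\delta$ in the mean.

#### i) Distance from the vacuum

Let $\mathcal O$ be the adjoint orbit of $\delta$, and define $s\ge0$ by $s^2={\rm dist}(X,\mathcal O)^2+|Y|^2$. Then $|\nabla s|^2\le\mathcal H$.

There is a constant $\kappa>0$ such that $s^2\le C\mathcal H$ wherever $s$, $|\mathbf P|$ and $\mathcal H$ are all below $\kappa$. Indeed, at such a point we can conjugate $X$ to $\delta+a$, with $a$ in the Cartan subalgebra and $|a|={\rm dist}(X,\mathcal O)$. The term $|[X,Q]-Q|^2$ makes all components of $Q$ small except those along the $E_i$. The Cartan part of $\mathbf P$ then forces $|q_i|^2$ to be near $c_i$. Hence the same term controls $|a|^2$. The term $|[Y,q]|^2$ controls $|Y|^2$, because the vacuum (7) has no continuous stabilizer.

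It follows that the set $\{\kappa/2<s<\kappa\}$ has area at most $C$. Apply the Sobolev inequality $\|\psi\|\le C\int|\nabla\psi|$ to the compactly supported function $\psi=\min(\max(s-\kappa/2,0),\kappa/2)$. This shows that $\{s\ge\kappa\}$ also has area at most $C$. Thus $s^2\le C\mathcal H$ outside a set of area at most $C$. Ladyzhenskaya's inequality $\|s\|_{L^4}^2\le C\|s\|\|\nabla s\|$ now gives $\|s\|^2\le C\eta^2+C\eta\|s\|$, and therefore

$$\|s\|+\|s\|_{L^4}\le C\eta.\tag{26}$$

#### ii) Choice of gauge

We use a covariant form of the smoothing argument of Schoen and Uhlenbeck [14]. If $\eta=0$, no smoothing is needed. Otherwise, let $X_0$ be the nearest point to $X$ in the ball of radius $|\delta|$. Then $|DX_0|\le|DX|$, and both $|X_0-X|$ and ${\rm dist}(X_0,\mathcal O)$ are at most $s$. Define

$$X_1(x)=\int d^2y\,\varrho(y)\,\mathcal U(x,x+\eta y)X_0(x+\eta y),$$

where $\varrho$ is a smooth probability density supported in the unit disc and $\mathcal U$ is parallel transport along a straight segment. Translating a segment changes $\mathcal U$ covariantly by the integral of the field strength along it. Since $X_0$ is bounded, we get

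$$\|X_1-X_0\|\le\eta\|DX\|,\qquad\|DX_1\|\le\|DX\|+C\eta\|B\|\le C\eta.$$

On the disc of radius $\eta$ about $x$, let us take the radial gauge. There $X_1(x)$ is an ordinary weighted mean of $X_0$, and the $L^2$ norm of $A$ on the disc is at most $\eta\|B\|$. The $L^2$ norm of $\nabla X_0$ on the disc is thus at most $C\eta$. By the Poincaré inequality, the mean of $|X_0-X_1(x)|$ on the disc is at most $C\eta$. By Eq. (26), the mean of $s$ is at most $C\sqrt\eta$. Hence ${\rm dist}(X_1,\mathcal O)\le C\sqrt\eta$ at every point.

The nearest point $X_2\in\mathcal O$ to $X_1$ is therefore smooth, and $\|X_2-X\|+\|DX_2\|\le C\eta$. Since the plane is contractible, there is a global gauge in which $X_2=\delta$. In this gauge write $A=A^h+W$, where the superscript $h$ denotes the Cartan part. As $DX_2=i[W,\delta]$, we obtain

$$\|X-\delta\|+\|Y\|+\|W\|\le C\eta.\tag{27}$$

The magnetic field of $A^h$ is $b=B^h+O(|W|^2)$.

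#### iii) Reduction to the Abelian energy

Put $\hat Q=\chi(|Q|)Q/|Q|$, where $\chi$ is smooth and bounded, $0\le\chi'\le1$, and $\chi(t)=t$ for $t\le K$. Then $|D\hat Q|\le|DQ|$. Let $Q_i=(q_i,p_i)$ be the components of $\hat Q$ along the $E_i$, and let $Q^\perp$ be the remainder. We define $u$ and $\mathcal D$ as in section 4, using these $q_i$ and $A^h$. Since $\hat Q$ is bounded,

$$\Big(\sum_i|\mathcal Dq_i|^2\Big)^{1/2}\le|DQ|+C|W|.\tag{28}$$

Let $\vartheta=|X-\delta|+|Y|+\sqrt{\mathcal H}$, so that $\|\vartheta\|\le C\eta$. The $E_i$ span the kernel of ${\rm ad}\,\delta-1$, and hence $|Q^\perp|\le C\vartheta$. Consequently

$$\mathbf U\equiv\sum_i(c_i\mathbf n-\mathbf S_i)\alpha_i=\delta\,\mathbf n-\mathbf S(\hat Q)+O(\vartheta),$$

where $\mathbf S_i=(2\,{\rm Re}\,\bar q_ip_i,\ 2\,{\rm Im}\,\bar q_ip_i,\ |q_i|^2-|p_i|^2)$. We fix $K$ so large that $\sum|Q_i|^2\ge K^2/4$ implies $|\mathbf U|\ge|\delta|+1$. Then

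$$|u|\le|\mathbf U|\le|\mathbf P|+C\vartheta.\tag{29}$$

The first inequality follows term by term from Eq. (9). Indeed, $|q_i|^2=(|\mathbf S_i|+\mathbf S_i\cdot\mathbf n)/2$ is a homogeneous 1-Lipschitz function of $\mathbf S_i$ which equals one at $\mathbf n$.

The second inequality is immediate where $|Q|\le K$. It also holds where $\vartheta$ exceeds a fixed small constant, since $\mathbf U$ is bounded. At the remaining points our choice of $K$ gives $|\mathbf S(\hat Q)-\delta\mathbf n|>|\delta|$. The convex function $t\mapsto|t\mathbf S(Q)-\delta\mathbf n|$ is then increasing beyond $t=|\hat Q|^2/|Q|^2$. Thus $|\mathbf S(\hat Q)-\delta\mathbf n|\le|\mathbf S(Q)-\delta\mathbf n|$, as required.

The functions $|X-\delta|$ and $u$, their gradients, and the $\mathcal Dq_i$ are all square integrable. There is therefore a sequence of circles going to infinity on which $X\to\delta$ and $u\to0$ uniformly, and on which the boundary term of Eq. (20) tends to zero. On these circles the scalars approach the orbit of (7) under the maximal torus. The winding numbers of the $q_i$ are eventually constant by Eq. (20), and they define a coweight $\omega$ in the coset $z$. We call it the *flux vector*. For the ansatz (11) we have $X_2=\delta$ from the start, and the flux vector is the original $\omega$.

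Let $\mathsf e$ be the density (18) with $b$ replaced by $B^h$. For admissible $F$ we have $J_F\le2\mathsf e+C|W|^2$. Together with Eqs. (27)-(29), this gives

$$\pi\,\sigma\cdot\omega-C\eta^2\le\int d^2x\,\mathsf e\le\mathcal E-\frac12\|B-B^h\|^2-\frac{\eta^2}{2\varepsilon^2}+C\eta.\tag{30}$$

Using Eq. (21) and minimizing over $\eta$, we conclude that every configuration in the sector $z$ has $\mathcal E\ge\pi\tau-C\varepsilon^2$.

## 6 The lightest strings

Let us take a sequence of configurations in the sector $z$ with $\varepsilon\to0$ and $\limsup\mathcal E\le\pi\tau$. We follow the usual concentration-compactness procedure [15], and we pass to subsequences without changing notation.

The set $\{|q_i|^2<c_i/2\}$ has bounded area. By the coarea formula, $|q_i|^2$ has a regular value $t_i\in(c_i/4,c_i/2)$ whose level curves have total length at most $C$. Each component $\Omega$ of $\{|q_i|^2<t_i\}$ therefore has bounded diameter.

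The identity (20) does not require admissibility. Apply it to $\Omega$, with $F_i=\max(t_i-|q_i|^2,0)$ and the other $F_j$ zero. It gives $\int_\Omega J_F=2\pi t_i\deg\Omega$, where $\deg\Omega$ is the winding number of $q_i$ on $\partial\Omega$. Since $|J_F|\le C(\mathsf e+|W|^2)$, we find $\sum_\Omega|\deg\Omega|\le C$. We may thus assume that $\omega$ is fixed, and that the components of nonzero degree form finitely many clusters of bounded size whose mutual distances diverge. The clusters carry fixed coweights $\omega_c$, with $\sum\omega_c=\omega$.

By Eq. (30), the first alternative in Eq. (21) is impossible. In the second, a reflection of the plane reverses the sign and exchanges $z$ with $z^{-1}$. We may therefore suppose that $F(u)=u$ near zero. The function $2\mathsf e-J_F$ is bounded below by $-C|W|^2$ and its integral tends to zero, so it tends to zero in $L^1$.

Let us center the coordinates on one cluster. The field $B^h$ is bounded in $L^2$, and $b-B^h\to0$ in $L^1$. In a Coulomb gauge, $A^h$ is then the sum of a field bounded in $H^1_{\rm loc}$ and a field tending to zero in $L^{3/2}_{\rm loc}$. The $q_i$ are bounded in $L^\infty$ and in $W^{1,3/2}_{\rm loc}$. Hence the $q_i$ converge locally in every $L^p$ with $p<\infty$, while $B^h$ and $\mathcal Dq_i$ converge weakly in $L^2$ to the corresponding quantities of an Abelian limit. On almost every circle about the origin a subsequence of the $q_i$ converges uniformly, so the limit has flux vector $\omega_c$.

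By the second line of Eq. (19), $J_F$ converges as a distribution. Lower semicontinuity gives $2\mathsf e_0\le J_F$ for the limit, and hence $2\mathsf e_0=J_F$. A change of compact support does not alter $\int J_F$, so the limit minimizes the Abelian energy under all such changes. It therefore solves the Abelian Higgs equations. In Coulomb gauge these form an analytic elliptic system, whose solutions are real analytic [16].

On the nonempty open set where $u$ is small, $F(u)=u$, and there the equality $2\mathsf e_0=J_F$ is precisely Eq. (15). By analyticity, Eq. (15) holds everywhere. All winding numbers of the limit are then nonnegative.

Thus every $\omega_c$ is dominant, and so is $\omega$. Equation (30) with $F(u)=u$ gives $\delta\cdot\omega\le\tau$, and hence $\omega=\lambda$. Undoing the possible reflection, the flux vector is $\lambda$ or $-\lambda^*$. Since the sequence was arbitrary, there is a constant $\Delta>0$ such that, for all sufficiently small $\varepsilon$,

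$$T\le\xi(\pi\tau+\Delta)\quad\Longrightarrow\quad\omega=\lambda\ \text{ or }\ \omega=-\lambda^*\tag{31}$$

for every configuration in the sector $z$.

Let us return to the sequence with $\omega=\lambda$. As $\lambda$ is fundamental, one cluster carries the whole flux. Its limit has a single zero, which we place at the origin, and it solves Eq. (16). Let $w_i^0$ be the solution of section 3, and define $v$ by $\alpha_i\cdot v=w_i-w_i^0$. Then $v$ is smooth and

$$v\cdot\nabla^2v=\sum_ic_i(e^{w_i}-e^{w_i^0})(w_i-w_i^0)\ge0.$$

So $v^2$ is subharmonic. It tends to zero on a sequence of large circles, and therefore vanishes. The limit is the BPS string of section 3, whose magnetic field we call $B_0$. Its energy is the full amount $\pi\tau$. By Eq. (30), no norm is lost in the weak limit, and $B\to B_0$ strongly in $L^2$.

We can now obtain the term of order $\varepsilon^2$. Choose the sequence with $\mathcal E\le T_z/\xi+\varepsilon^3$, which is below $\pi\tau$ for small $\varepsilon$ by Eq. (3). Integrate Eq. (10) against a cutoff function dilated to infinity. The curl of a square integrable current contributes nothing in this limit. By Eq. (19) with $F(u)=u$, the integral of $\delta\cdot b$ tends to $2\pi\tau$. Hence

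$$\mathcal E\ge\pi\tau+\frac12\int d^2x\,{\rm Tr}\big[(X-\delta)B\big]+\frac{\eta^2}{2\varepsilon^2}-C\eta^2.\tag{32}$$

With Eq. (27), this implies $\eta\le C\varepsilon^2$. The fields $a_\varepsilon=(X-\delta)/\varepsilon^2$ are thus bounded in $L^2$, and their Cartan parts have a weak limit $a$.

The Cartan part of $\varepsilon^{-2}DX$ is $\nabla a_\varepsilon^h+O(|W||a_\varepsilon|)$. Because $\alpha_i-\alpha_j$ is never a root, the $E_i$ component of $\varepsilon^{-2}([X,\hat Q]-\hat Q)$ is $(\alpha_i\cdot a^h_\varepsilon)Q_i+O(|Q^\perp||a_\varepsilon|)$. Both error terms tend to zero in $L^1$. Lower semicontinuity then gives $\liminf\eta^2/\varepsilon^4\ge\langle a,a\rangle$, with the product evaluated on the BPS string.

Equation (13) holds also when $a$ is not radial, since it follows from Eq. (12). Using the strong convergence of $B$ in Eq. (32), we obtain

$$\liminf\frac{\mathcal E-\pi\tau}{\varepsilon^2}\ge\frac12\int a\cdot B_0+\frac12\langle a,a\rangle=\frac14\langle a,g\rangle+\frac12\langle a,a\rangle\ge-\frac{\pi\lambda^2}{16}.$$

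Together with the upper bound of section 3, this proves Eq. (2).

## 7 Casimir scaling beyond the BPS limit

The groups with more than one nontrivial sector are simply laced. Let us take $\alpha^2=2$ and call $h$ the Coxeter number. For a minimal weight,

$$2\delta\cdot\lambda=\sum_{\alpha>0}(\alpha\cdot\lambda)^2=h\lambda^2,\qquad C(\lambda)\equiv\lambda\cdot(\lambda+2\delta)=(h+1)\lambda^2.$$

Both terms of Eq. (2) are therefore proportional to the quadratic Casimir:

$$T_z=\frac{\pi\xi}{2(h+1)}\,C(\lambda)\left[h-\frac{\varepsilon^2}8+o(\varepsilon^2)\right].\tag{33}$$

The first correction cancels in every ratio of tensions. In particular,

$$\frac{T_k}{T_1}=\frac{k(N-k)}{N-1}+o\Big(\frac M\mu\Big)\ \text{ for }SU(N),\qquad\frac{T_{\rm spinor}}{T_{\rm vector}}=\frac n4+o\Big(\frac M\mu\Big)\ \text{ for }Spin(2n).$$

These tensions depend only on the topological sector, as the Casimir conjecture requires. By contrast, the sine law of softly broken pure $\mathcal N=2$ SYM theory is modified by the first non-BPS correction [17].

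Equation (31) answers the question of [1] about absolute stability, for small deformation. Only the strings $\lambda$ and $-\lambda^*$ can be ground states of their sector. For $SU(N)$ these are $\lambda_k$ and $-\lambda_{N-k}$, the two orientations suggested by the world-sheet analysis near equal masses in [18]. The other Weyl images of $\lambda$ have smaller $|\delta\cdot\omega|$, and yet they are heavier by an amount of order $\xi$ at least. Thus, among the $N$ strings of the fundamental representation which were attached to monopoles in [1], $N-2$ are excited strings.

Finally, let us consider arbitrary masses. For $SU(N)$, with $T_k^{\rm BPS}=\pi\xi\,k(N-k)/2$, Eq. (3) becomes

$$1-\frac{\varepsilon^2}{8N}\le\frac{T^{\rm ax}_{\lambda_k}}{T_k^{\rm BPS}}\le1-\frac{\varepsilon^2}{(8+4\varepsilon^2)N}.\tag{34}$$

At any fixed masses, the axial strings therefore reach the BPS tension as $N\to\infty$, uniformly in $k$, and the relative correction is exactly of order $1/N$.

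The $\mathcal N=1^*$ theory with equal masses has $m=0$, $\mu_3=\mu$ and $\varepsilon^2=2$. With $g_{\rm YM}^2=2e^2$, we obtain, for all $N$ and $k$,

$$1-\frac1{4N}\le\frac{g_{\rm YM}^2\,T^{\rm ax}_{\lambda_k}}{2\pi\mu^2\,k(N-k)}\le1-\frac1{8N}.\tag{35}$$

The large $N$ limit is the D3-brane formula of [7], including its coefficient. At finite $N$, the relative deviation of $T^{\rm ax}_{\lambda_k}/T^{\rm ax}_{\lambda_1}$ from the Casimir law is at most $1/(8N-2)$. For $N=2$ the tension is between $6.25\%$ and $12.5\%$ below the BPS value, consistent with the reduction of about ten percent found numerically in [6].

All these results are classical. Equations (34) and (35) concern the axial strings, while the results without an ansatz, Eqs. (31) and (33), require $\varepsilon$ to be small at fixed $G$. Some restriction on the masses is expected, since [18] finds lighter strings with a different orientation when $\mu_3>\mu$. It remains open whether the axial strings are the absolute minima throughout the range $\mu_3\le\mu$.
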